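# A Cheeger–Müller theorem for every element and every irreducible representation of a compact Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke expressed the equivariant torsion of a $G$-manifold as a sum over $G$-cells, at elements of finite order and modulo locally constant functions. We prove an exact cell formula at every element of a compact Lie group, for every closed $G$-manifold and every equivariant flat bundle. Our main result is that each isotypic component of the de Rham complex has a Ray–Singer torsion, and that this torsion also satisfies an exact cell formula. The formula contains an explicit curvature term that has no counterpart for finite groups.

## 1. Introduction

Let $G$ be a compact Lie group. Invariant measures on groups and cosets have mass one. A *$G$-manifold* $P$ will mean a closed Riemannian manifold with an isometric $G$-action, together with an equivariant flat complex vector bundle $F$ carrying an invariant Hermitian metric. We do not assume that $P$ is orientable. We call $F$ *unitary* if its metric is parallel.

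Let $\Delta$ be the Hodge Laplacian and $N$ the degree operator on $\Omega(P,F)$. Put
$$\theta(g,t)=\operatorname{Tr}_s(Nge^{-t\Delta}),\qquad \zeta(s,g)=\operatorname{Tr}_s(Ng\Delta^{-s}),\qquad \rho(P)(g)=\partial_s\zeta(0,g),$$
where $\Delta^{-s}=0$ on $\ker\Delta$. The class function $\rho(P)$ is the equivariant analytic torsion.

For an irreducible representation $\pi$, write $V_\pi=\operatorname{Hom}_G(\pi,V)$. The complex $\Omega(P,F)_\pi$ has the zeta function
$$\zeta_\pi(s)=\int_G\zeta(s,g)\overline{\chi_\pi(g)}\,dg .$$
If this is regular at $0$, the *isotypic torsion* is $\rho_\pi(P)=\zeta_\pi'(0)$.

For finite $G$ one has $\rho=\sum\rho_\pi\chi_\pi$. For $\dim G>0$, the function $\rho$ need not be integrable, and it does not determine the numbers $\rho_\pi$ (see §7).

### Previous results

* Lott–Rothenberg [LR] and Lück [L2] compared analytic and Reidemeister torsion for finite $G$ and unitary $F$.
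* Bismut–Zhang [BZ2] treated arbitrary $F$, given an invariant Morse–Smale gradient field. Such a field exists if $G$ is finite. None exists if, for example, the identity component $G^0$ has no fixed point.
* For general $G$ and unitary $F$, Bunke [Bu1] defined Reidemeister torsion on the elements of finite order, and identified it with $\rho$ for oriented odd-dimensional manifolds. From a spectral sequence formula for finite subgroups he deduced his main theorem: modulo locally constant functions, this torsion is the alternating sum of the torsions of the $G$-cells. Köhler [K] had computed $\rho$ for symmetric spaces.
* Bunke [Bu2] proved an analogous cell formula for infinitesimal torsion. Bismut–Goette [BG] compared the infinitesimal torsion with $\rho$, and described the singularity of $\rho$ by their $V$-invariant.

Less is known about $\rho_\pi$. Isotypic heat expansions may contain logarithms [BH], so regularity at $0$ is not automatic. Mathai–Wu [MW, §3] point out this difficulty and define the torsion of invariant forms on circle bundles. Zhuang [Z] identifies the invariant Witten and Thom–Smale complexes. I know of no earlier existence theorem or Cheeger–Müller formula for $\rho_\pi$ for general actions.

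### What is new

Theorem A is an exact cell formula at all $g\in G$, with no hypothesis on dimension, orientation or unitarity. It is proved by combining Bunke's method and [BZ2] with a continuity argument.

Theorem B is the main result. It shows that $\rho_\pi$ always exists and computes it. The proof requires a heat estimate that is uniform across the singular elements of the group. The rescaling used there is inspired by [BG].

## 2. Statements

### 2.1 Cell data

For a finite-dimensional graded $G$-module $H$, a *metric on $\det H$* means a family of metrics on the lines $\det H_\pi$. As in [BZ2], we write
$$\log\|\cdot\|^2(g)=\sum_\pi\chi_\pi(g)\log\|\cdot\|_\pi^2 .$$
The difference of two such expressions is a class function, and this is compatible with restriction to subgroups. The Ray–Singer metric on $\det H(P,F)$ is defined by
$$\log\|\cdot\|^2_{RS}=\log|\cdot|^2_{L^2}-\rho(P).$$

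Fix a $G$-manifold $M$. Let $f:X\to M$ be a $G$-homotopy equivalence from a finite $G$-CW complex that represents the preferred simple structure ([L1, 4.36], [Bu1, §2]). Write the cells as $e=P_e\times D^{n_e}$ with $P_e=G/H_e$, and put $(-1)^e=(-1)^{n_e}$. Give $P_e=P_e\times\{0\}$ the bundle $f^*F$ and any invariant Riemannian metric.

The spectral sequence of the skeletal filtration gives isomorphisms, canonical up to sign,
$$\det H(M,F)_\pi\cong\bigotimes_e\big(\det H(P_e,F)_\pi\big)^{(-1)^e}.$$
Let $c_\pi$ be the logarithm of the ratio of the squared $L^2$-metrics, left side over right side. Put $c=\sum c_\pi\chi_\pi$, a finite sum. The *cellular torsion* is
$$\tau_\pi(X)=c_\pi+\sum_e(-1)^e\rho_\pi(P_e).$$
It involves only finite determinants, because $\Omega(G/H_e,F)_\pi$ is finite-dimensional.

For $g\in G$, apply the same construction to $X^g\to M^g$ and the group $\overline{\langle g\rangle}$. This gives a function $c^g$. Set
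$$\kappa(g)=\rho(M^g)(g)-\sum_e(-1)^e\rho(P_e^g)(g)-c^g(g).$$
Here $g$ acts only on the coefficients. Thus $\kappa(g)$ is a combination of ordinary torsions of the eigenbundles of $g$, to which the non-equivariant theorem [BZ1] applies.

For $0<y<1$ put
$$\Psi(e^{2\pi iy})=\frac{\Gamma'}{\Gamma}(y)+\frac{\Gamma'}{\Gamma}(1-y)-2\Gamma'(1),$$
and define
$$\mathcal N(P)(g)=\frac14\sum_{Y\subset P^g}\chi(Y)\operatorname{tr}(g|F_Y)\sum_z\Psi(z).$$
Here $Y$ runs over the components of $P^g$, and $F_Y$ is a fibre of $F$ over $Y$. The number $z$ runs, with multiplicity, over the eigenvalues of $g$ on the complexified normal bundle of $Y$.

**Theorem A.** *For every $g\in G$,*
$$(\rho-\mathcal N)(M)(g)=\sum_e(-1)^e(\rho-\mathcal N)(P_e)(g)+c(g)+\kappa(g).$$
*If $F$ is unitary, then $\kappa=0$.*

For unitary $F$ and $g$ of finite order, $\rho-\mathcal N$ is the Reidemeister torsion, by [BZ2]. If $G^0$ acts trivially on the cohomology groups, as in [Bu1], then $c$ is locally constant. So Theorem A contains Bunke's formula for $M$.

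### 2.2 The anomaly

**Toral cosets and walls.** A *toral coset* is a component $C$ of a closed abelian subgroup $T\subset G$ such that $C$ generates $T$. A *wall* $W\subset C$ is a coset of a codimension-one subtorus of $T^0$.

For each wall choose $K\in\mathfrak t$ such that
$$W\times\mathbb R/\mathbb Z\to C,\qquad (w,y)\mapsto w\exp(yK)\tag{1}$$
is a diffeomorphism. On the common fixed set $P^W$, the Killing field of $K$ is independent of this choice up to sign.

**Double forms.** For a Euclidean space $V$, let
$$\mathcal D(V)=\bigoplus_k\Lambda^kV\otimes\Lambda^kV^*=\bigoplus_k\operatorname{End}\Lambda^kV .$$
The exterior product in both factors makes this a commutative algebra, in which $B^k/k!=\Lambda^kB$ for $B\in\operatorname{End}V$. Let $I$ be the identity of $V$, and let $[a]\in\mathbb R$ be the top-degree component of $a$. On a Riemannian manifold, $\mathcal R\in\operatorname{End}\Lambda^2$ denotes the curvature operator, normalised to be the identity on the unit sphere.

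On a component $Y$ of $P^W$, put
$$\omega_k=\big[\,I\cdot\Lambda^{2k}(\nabla K)\cdot e^{2\mathcal R}\,\big]\in C^\infty(Y),$$
computed intrinsically on $Y$. For $w\in W$ and $\operatorname{Re}s<-\frac12\dim P$, define
$$Z_W(s,w)=\sum_{\substack{Y\subset P^W\\ \dim Y\text{ odd}}}\frac{\operatorname{tr}(w|F_Y)}{(4\pi)^{(\dim Y-1)/2}}\sum_{k\ge0}4^k\,\frac{\Gamma(s+k+\frac12)}{\Gamma(s+\frac12)}\int_Y\frac{\omega_k}{|K|^{2s+2k+1}}\,d\mathrm{vol}.\tag{2}$$
Lemma 3 will show that $Z_W$ continues meromorphically to $\operatorname{Re}s<\frac12$ and is regular at $0$.

Unless $W$ is a component of an isotropy group of $T$, we have $P^W=P^T$ and hence $Z_W=0$. Therefore
$$\mathcal A_C(P)=\sum_W\partial_sZ_W(0,w)\,dw$$
is a finite sum of measures on $C$, each supported on a wall.

**The normal term as a distribution.** Let $\alpha$ be a nontrivial character of $T$. If $\alpha|_{T^0}=1$, let $\Psi_\alpha$ be the constant $\Psi(\alpha(C))$. Otherwise let $d=d(\alpha)$ be the number of components of $T^0\cap\ker\alpha$, and define a distribution on $C$ by
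$$\Psi_\alpha=\log d^2+\sum_{k\ne0}\log\big((2\pi kd)^2\big)\,\alpha^k .$$
Put
$$\mathcal L_C(P)=\mathcal A_C(P)+\frac14\sum_{Y\subset P^T}\chi(Y)\operatorname{tr}(\,\cdot\,|F_Y)\sum_\alpha\Psi_\alpha ,\tag{3}$$
where $\alpha$ runs, with multiplicity, over the characters of the complexified normal bundle of $Y$.

**Passage to $G$.** We use the Weyl integration formula for possibly disconnected groups ([BtD, IV.1 and IV.4], [Wen]). It provides one toral coset $C_i$ in each component of $G$, and smooth functions $J_i$, such that
$$\int_Gu=\sum_i\int_{C_i}uJ_i$$
for class functions $u$. The function $J_i$ is a constant multiple of $\det(1-\operatorname{Ad}g\,|\,\mathfrak g/\mathfrak t_i)$.

Let $\phi^\natural$ be the average of $\phi\in C^\infty(G)$ under conjugation. Define
$$\langle\mathcal L(P),\phi\rangle=\sum_i\langle\mathcal L_{C_i}(P),J_i\phi^\natural\rangle .$$
On each $C_i$, the function $\kappa$ agrees almost everywhere with a smooth function (see §5). It defines a distribution in the same way.

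### 2.3 The main theorem

**Theorem B.** *Let $G$ be any compact Lie group and $M$ any $G$-manifold.*

1. *For $\phi\in C^\infty(G)$, the function $\int_G\zeta(s,g)\phi(g)\,dg$ extends meromorphically to $\mathbb C$ and is regular at $0$. Its derivative at $0$ defines an invariant distribution $\mathcal T(M)$ on $G$.*
2. *As distributions on $G$,*
$$(\mathcal T-\mathcal L)(M)=\sum_e(-1)^e(\mathcal T-\mathcal L)(P_e)+c+\kappa .$$

*In particular, $\rho_\pi(M)$ exists for every irreducible $\pi$, and*
$$\rho_\pi(M)=\tau_\pi(X)+\Big\langle\mathcal L(M)-\sum_e(-1)^e\mathcal L(P_e)+\kappa,\ \overline{\chi_\pi}\Big\rangle .$$

For tori the formula becomes very explicit.

**Corollary C.** *Let $G=T$ be a torus, $F$ the trivial line bundle with trivial action, and $\lambda\ne1$ a character. Put $S=(\ker\lambda)^0$ and*
$$Z_\lambda(s)=\sum_{W\in T/S}\overline{\lambda(W)}\,Z_W(s).$$
*Then, for every invariant metric,*
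$$\rho_\lambda(M)=2e_\lambda\log\big(2\pi d(\lambda)\big)+Z_\lambda'(0),$$
*where*
$$e_\lambda=Z_\lambda(0)=\chi_c\big(\{x:S\subset T_x\subset\ker\lambda\}/T\big)+\frac14\sum_{Y\subset M^T}\chi(Y)\,\#\{\alpha:\lambda\in\alpha^{\mathbb Z}\}.$$
*Here $\chi_c$ is the compactly supported Euler characteristic, and $\alpha$ is as in (3). In particular, $\rho_\lambda(M)=0$ unless $S$ is the identity component of an isotropy group.*

The formula for $Z_\lambda(0)$ parallels the localisation of the $V$-invariant in [BG]. The new quantity is $Z'_\lambda(0)$.

## 3. The heat supertrace near singular elements

In §§3–4 we fix a toral coset $C\subset T$ and finitely many $T$-manifolds. Let $\Sigma\subset C$ be the union of the sets $C\cap T_x$, over all their points $x$ with $T_x\neq T$. It is a finite union of cosets of proper subtori of $T^0$. For $g\in C\setminus\Sigma$ we have $P^g=P^T$. Put
$$\delta(g)=\min\big(1,\operatorname{dist}(g,\Sigma)\big).$$
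We write $t=h^2$ with $0<h\le1$, and $n=\dim P$.

### 3.1 A local formula

We use Patodi's cancellation [P] in the following form. For $a\in\mathcal D(V)$, regard $q(a)=a\,e^I$ as a degree-preserving endomorphism of $\Lambda V$. Then $q(e^B)=\Lambda(I+B)$, and $q(B)$ is the derivation induced by $B$. In particular $q(I)=N$.

The elements $e^B$ span $\mathcal D(V)$. They satisfy
$$\operatorname{tr}_sq(e^B)=\det(-B),\qquad q(e^B)\circ q(e^{B'})=q(e^{B+B'+B\circ B'}).$$
Hence, for homogeneous $a,a'$,
$$\operatorname{tr}_sq(a)=(-1)^n[a],\qquad q(a)\circ q(a')=q(aa'+\text{terms of lower degree}).\tag{4}$$
If $\deg a\le k$, we say that $q(a)$ has *order* at most $k$. Endomorphisms of $F$ have order $0$.

The Weitzenböck formula takes the form
$$\Delta=-\operatorname{tr}\nabla^2-2q(\mathcal R)+(\text{an endomorphism of order}\le1),$$
where $\nabla$ is the product of the Levi-Civita connection and some connection on $F$. For unitary $F$ this is classical. In general, in a flat frame, $\Delta$ differs from the untwisted Laplacian by a matrix of Lie derivatives. Each of these is a covariant derivative plus a derivation, and the covariant derivatives can be absorbed into the connection on $F$.

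The heat kernel has the uniform expansion [BGV, §2.5]
$$(4\pi t)^{-n/2}e^{-\operatorname{dist}(x',x)^2/4t}\sum_jt^j\,\tau(x',x)\,\phi_j(x',x),$$
where $\tau$ is parallel transport and the $\phi_j$ are cut off near the diagonal.

In the radial trivialisation centred at $x$, the connection form has order at most $1$ and vanishes at $x$. All coefficients of $\Delta$ therefore have order at most $2$. The transport equations and (4) show inductively that $\phi_j$ has order at most $2j$. They also show that the part of $\phi_j(x,x)$ of order $2j$ is $q\big((2\mathcal R)^j/j!\big)$.

Write the endomorphism $g\circ\tau(g^{-1}x,x)$ of $T_x^*P$ as $I+B(g,x)$. By (4), uniformly in $g$,
$$\theta(g,h^2)=(4\pi h^2)^{-n/2}\int_Pe^{-\operatorname{dist}(x,gx)^2/4h^2}\sum_{m+2j\ge n-1}h^{2j}\,\ell_{jm}(g,x)(\Lambda^mB)\,dx+O(h^2).\tag{5}$$
The sum is finite, and the $\ell_{jm}$ are smooth families of linear forms. If $gx=x$ and $m+2j=n-1$, then
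$$\ell_{jm}(g,x)(a)=(-1)^n\operatorname{tr}(g|F_x)\,\big[I\,a\,(2\mathcal R)^j/j!\big].\tag{6}$$

### 3.2 A scaling limit

**Lemma 1.** *Let $w\in T$, $K\in\mathfrak t$ and $u\in\mathbb R$. Then*
$$\lim_{h\to0}h\,\theta(we^{huK},h^2)=-\sum_{\substack{Y\subset P^w\\ \dim Y\text{ odd}}}\frac{\operatorname{tr}(w|F_Y)}{(4\pi)^{\dim Y/2}}\sum_ku^{2k}\int_Ye^{-u^2|K|^2/4}\,\omega_k .\tag{7}$$

*Proof.* Put $g=we^{huK}$. Only a tubular neighbourhood of $P^w$ contributes to the limit. Near a component $Y$ of dimension $p$, write $x=\exp_y(hz)$ with $z$ in the normal space $\nu_y$. Trivialise the bundles along the normal geodesics. Then
$$\operatorname{dist}(x,gx)^2/h^2\to u^2|K(y)|^2+|(w-1)z|^2 .$$
Moreover $\operatorname{dist}(x,gx)/h\ge c_1|z|-c_2$ for some constants $c_1,c_2>0$.

We have $B=B_0+hB'$, where $B_0=0\oplus(w-1)|_{\nu}$ and $|B'|\lesssim1+|z|$. To find the limit of $B'$, note that $B$ is a smooth function of $(hu,hz)$.

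* For $u=0$, the map $I+B$ differs from $w$ by the holonomy of a geodesic triangle. This holonomy is $I+O(h^2|z|^2)$.
* For $z=0$, the map $I+B$ equals $w(I\pm hu\nabla K)+O(h^2)$. The sign will not matter.

So $B'$ converges, and the tangential block of its limit is $\pm u\nabla K$.

Now expand
$$\Lambda^mB=\sum_{i\le n-p}h^{m-i}\Lambda^iB_0\cdot\Lambda^{m-i}B'.$$
Multiply (5) by $h$ and include the Jacobian $h^{n-p}$. The term $(j,m,i)$ then carries the power $h^{1-p+2j+m-i}$. The exponent is nonnegative, and it vanishes only if $i=n-p$ and $m+2j=n-1$.

Multiplication by $\Lambda^{n-p}B_0$ contributes $\det(w-1|\nu)$ and kills all terms containing a normal index. Since $Y$ is totally geodesic, what remains of $\mathcal R$ is the curvature operator of $Y$. The Gaussian integral over $z$ equals $(4\pi)^{(n-p)/2}/\det(1-w|\nu)$. By (6) and dominated convergence, $Y$ contributes
$$(-1)^p(4\pi)^{-p/2}\operatorname{tr}(w|F_Y)\int_Ye^{-u^2|K|^2/4}\big[I\,e^{2\mathcal R\pm u\nabla K}\big].$$

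Transposition is an automorphism of $\mathcal D$. It fixes $I$, $\mathcal R$ and the top degree, and it changes the sign of $\nabla K$. So only even powers of $u$ occur, and the integrand vanishes for even $p$. ∎

### 3.3 A uniform estimate

**Lemma 2.** *There are smooth functions $a,b$ on $C$ such that*
$$r(g,t)=\theta(g,t)-a(g)t^{-1/2}-b(g)$$
*satisfies, uniformly for $g\in C$ and $0<h\le1$,*
$$|r(g,h^2)|\lesssim\frac{h}{h^2+\delta(g)^2}.\tag{8}$$
*Moreover, $\int_C\zeta(s,g)\phi(g)\,dg$ extends meromorphically to $\mathbb C$ for every $\phi\in C^\infty(C)$.*

*Proof.* **Step 1: normal form.** Apply a partition of unity on $C\times P$ to (5). Pieces supported away from $\{gx=x\}$ are $O(h^\infty)$. So we work near a point $(g_0,x_0)$ with $g_0x_0=x_0$.

Let $H=T_{x_0}$, write $\mathfrak t=\mathfrak h\oplus\mathfrak p$, and let $V$ be the slice representation. The slice theorem gives coordinates $x=(y,z)\in\mathfrak p\times V$. Write $g=e^\xi\sigma$ with $\xi\in\mathfrak p$ and $\sigma\in g_0H^0$. Since $T$ is abelian, $gx=(y+\xi,\sigma z)$. Put
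$$v=gx-x=(\xi,(\sigma-1)z).$$
By Taylor's formula,
$$\operatorname{dist}(x,gx)^2=Q_{g,x}(v),\qquad B=\big(0\oplus(\sigma-1)\big)+B_{g,x}(v).$$
Here $Q_{g,x}$ is a positive definite quadratic form, $B_{g,x}$ is linear, and both depend smoothly on $(g,x)$.

Let $\alpha_i$ be the characters of $H$ on $V\otimes\mathbb C$, listed with multiplicity. In a fixed eigenbasis, the nonzero minors of $\sigma-1$ are products of numbers $\alpha_i(\sigma)-1$ with distinct indices. Also
$$h^{1-n+2j}\Lambda^mB=h^{1-n+2j+m}\Lambda^m(B/h),$$
and the last exponent is nonnegative for all terms of (5). So the local contribution to $h\theta$ is a finite sum of terms
$$h^l\prod_{i\in J}\frac{\alpha_i(\sigma)-1}{h}\int\beta(g,x,v/h)\,dx,\qquad l\ge0.\tag{9}$$
Here $J$ is a set of indices. The function $\beta(g,x,\eta)$ is $e^{-Q_{g,x}(\eta)/4}$ times a polynomial in $\eta$, whose coefficients are smooth and compactly supported in $(g,x)$.

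**Step 2: boundedness.** Decompose $V$ into irreducible real $H$-modules. Consider one of them, of dimension $m\in\{1,2\}$, and put $\mu=|\alpha_i(\sigma)-1|/h$ for its characters. It contributes $k\le m$ factors to the product in (9). For $c_0>0$,
$$\mu^k\int_{z\in\mathbb R^m,\ |z|\le1}e^{-c_0\mu^2|z|^2}dz\lesssim1\qquad\text{uniformly in }\mu\ge0.$$
Thus (9) is $O(e^{-c_0|\xi|^2/h^2})$ for some $c_0>0$. In particular
$$|h\,\theta(g,h^2)|\lesssim1.\tag{10}$$

**Step 3: expansion for $h\le\delta(g)$.** If $H\ne T$, then $\sigma\in\Sigma$, so $|\xi|\gtrsim\delta(g)$. By Step 2, (9) is $O(h^2/\delta^2)$.

Suppose $H=T$. Then $\mathfrak p=0$ and $\sigma=g$. Split $V=V^T\oplus V'$. A term (9) vanishes if $J$ contains an index belonging to $V^T$.

For each character $\alpha_i$ of $V'$, the kernel is a proper isotropy group. Hence $|\alpha_i(g)-1|\gtrsim\delta(g)$. The endomorphism
$$E=h\,(g-1)^{-1}\in\operatorname{End}V'$$
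therefore has norm $\lesssim h/\delta$. Let $E_i$ be its diagonal entries in the eigenbasis. The substitution $z=(z_0,E\eta)$ turns (9) into
$$(-1)^{\dim V'}h^l\prod_{i\notin J}E_i\int_{V^T\times V'}\beta\big(g,(z_0,E\eta),\eta\big)\,dz_0\,d\eta ,$$
where $i$ ranges over the indices of $V'$.

Because of the Gaussian decay in $\eta$, this is a smooth function of the *independent* variables $(g,h,E)$. Expand it to first order at $h=0$, $E=0$, and sum over all terms. For $g\notin\Sigma$ we get
$$h\,\theta(g,h^2)=a(g)+h\,b(g)+O\big(h^2/\delta(g)^2\big),\qquad h\le\delta(g),\tag{11}$$
with a uniform constant.

**Step 4: $a$ and $b$ extend smoothly to $C$.** For $a$, use Lemma 1 with $u=0$, together with $P^g=P^T$.

For $b$, put $\chi(g)=\operatorname{tr}_s(g|H(P,F))$ and $\chi'(g)=\operatorname{tr}_s(Ng|H(P,F))$. Multiply the Riemannian metric by a constant $e^{2\gamma}$. Then $\rho$ changes by $2\gamma\zeta(0,\cdot)=2\gamma(b-\chi')$, and $\log|\cdot|^2_{L^2}$ changes by $\gamma(n\chi-2\chi')$.

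By the anomaly formula ([BZ2, Thm. 2.7], [Wei, Thm. 1.1]), a constant rescaling does not change the Ray–Singer metric. Hence $b=\frac n2\chi$, which is smooth.

Now (8) follows from (11) for $h\le\delta$, and from (10) for $h>\delta$.

**Step 5: meromorphic continuation** (compare [A], [BH]). For $D\ge0$ and nonintegral $z$ with $\operatorname{Re}z>0$,
$$\int_0^1t^{z-1}e^{-D/t}dt=\Gamma(-z)D^z+\sum_{k\ge0}\frac{(-D)^k}{k!\,(z-k)}.$$
Take the heat expansion to arbitrarily high order. It then suffices to continue $\int\beta_0\,Q_{g,x}(v)^z\,dg\,dx$ in $z$, for a test function $\beta_0$ in the above chart.

The components of $v$ are real analytic. If they vanish identically there is nothing to prove. Otherwise, principalise the ideal they generate, using Hironaka's theorem [H]. Locally on the resolution, $v$ is a monomial times a nowhere vanishing vector, and the Jacobian is a monomial times a unit. So $Q_{g,x}(v)$ is the square of a monomial times a positive smooth function. The resulting integrals are meromorphic in $z$, by integration by parts. ∎

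By the Mellin transform,
$$\zeta(s,g)=\zeta_0(s,g)+\frac1{\Gamma(s)}\int_0^1t^{s-1}r(g,t)\,dt,\tag{12}$$
where
$$\zeta_0(s,g)=\frac1{\Gamma(s)}\Big(\frac{a}{s-\frac12}+\frac{b-\chi'}s+\int_1^\infty t^{s-1}(\theta-\chi')\,dt\Big).$$
The function $\zeta_0$ is holomorphic near $s=0$, with values in the continuous functions on $C$. By (8) and (12), **$\rho(P)$ is continuous on $C\setminus\Sigma$.**

## 4. From the function to the distribution

Assume $\dim C>0$. Choose a finite nonempty family of walls covering $\Sigma$. It contains every wall with $Z_W\neq0$. For $W$ in the family, let $y_W(g)\in[-\frac12,\frac12)$ be the second coordinate in (1). Then
$$\delta(g)\gtrsim\min_W|y_W(g)|.$$

Call $w\in W$ *generic* if it lies on no other wall of the family and in no isotropy group of codimension at least $2$. Almost every $w\in W$ is generic, and then $P^w=P^W$.

Let $\Phi_W(w,u)$ be the right side of (7) with $P^W$ in place of $P^w$. Put
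$$\varphi_W(w,u)=\Phi_W(w,u)-a(w).$$
This function is smooth and even in $u$. For generic $w$, Lemma 1 and (8) give
$$\varphi_W(w,u)=\lim_{h\to0}h\,r(we^{huK},h^2),\qquad|\varphi_W(w,u)|\lesssim(1+u^2)^{-1}.\tag{13}$$
The bound is uniform in $w$, so by continuity it holds on all of $W$.

**Lemma 3.** *The function $Z_W(s,w)$ continues meromorphically to $\operatorname{Re}s<\frac12$. For $|\operatorname{Re}s|<\frac12$,*
$$\int_{\mathbb R}\varphi_W(w,u)|u|^{2s}du=-\pi^{-1/2}\,4^s\,\Gamma(s+\tfrac12)\,Z_W(s,w).\tag{14}$$
*In particular, $Z_W$ is regular at $0$.*

*Proof.* By (13), the left side is holomorphic for $|\operatorname{Re}s|<\frac12$. It continues meromorphically to the left. In the strip $|\operatorname{Re}s+m|<\frac12$, with $m\geq 1$ an integer, the continuation is the same integral with the Taylor polynomial of degree $2m-2$ subtracted from $\varphi_W$. This subtraction removes the constant $a(w)$.

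Take $m>n$. At a point of $Y$, the Taylor-subtracted integral of $u^{2k}e^{-u^2|K|^2/4}$ against $|u|^{2s}$ equals
$$\Gamma(s+k+\tfrac12)\,\big(|K|/2\big)^{-2s-2k-1}.$$
By scaling, the corresponding integral of absolute values is a constant times $|K|^{-2\operatorname{Re}s-2k-1}$, which is bounded on $Y$. So Fubini's theorem applies. It gives the right side of (14), with $Z_W$ as defined in (2). ∎

We extend all quantities linearly to formal real linear combinations of $T$-manifolds.

**Proposition 4.** *Let $\Theta$ be such a combination, and suppose that $\rho(\Theta)$ is bounded on $C\setminus\Sigma$. Then $Z_W(\Theta;0,w)=0$ for all $W$ and $w$. For every $\phi\in C^\infty(C)$, the function $\int_C\zeta(\Theta;s,g)\phi(g)\,dg$ is regular at $0$, with derivative*
$$\int_C\rho(\Theta)\,\phi\,dg+\langle\mathcal A_C(\Theta),\phi\rangle .$$

*Proof.* If $C$ is a point, this is immediate from (12). Otherwise, for $0<\epsilon\le1$ and $g\notin\Sigma$, put
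$$R_\epsilon(g)=\int_0^{\epsilon^2}r(g,t)\frac{dt}t .$$
By (8),
$$|R_\epsilon|\lesssim\epsilon/\delta^2,\qquad|R_1-R_\epsilon|\lesssim1/\epsilon .$$
By (12), $R_1=\rho-\partial_s\zeta_0(0,\cdot)$, which is bounded by hypothesis. Therefore
$$|R_\epsilon(g)|\lesssim\frac{\epsilon}{\epsilon^2+\delta(g)^2}.\tag{15}$$

Let $w\in W$ be generic and $u\ne0$. Substituting $t=(\epsilon v)^2$ gives
$$\epsilon R_\epsilon(we^{\epsilon uK})=2\int_0^1\epsilon v\;r\big(we^{\epsilon uK},(\epsilon v)^2\big)\frac{dv}{v^2}.$$
For small $\epsilon$, the integrand is $O(u^{-2})$ by (8). So (13) and dominated convergence give
$$\lim_{\epsilon\to0}\epsilon R_\epsilon(we^{\epsilon uK})=2\int_0^1\varphi_W(w,u/v)\frac{dv}{v^2}=\frac2{|u|}\int_{|u|}^\infty\varphi_W(w,y)\,dy.\tag{16}$$

By (15), this limit stays bounded as $u\to0$. Hence $\int_0^\infty\varphi_W(w,y)\,dy=0$, which by (14) means $Z_W(0,w)=0$. By continuity this holds for all $w\in W$.

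Integrate by parts, and differentiate (14) using $Z_W(0,w)=0$. This shows that the integral of (16) over $u\in\mathbb R$ is
$$4\int_0^\infty\varphi_W(w,y)\log y\,dy=-\partial_sZ_W(0,w).\tag{17}$$

Partition $C$ into Borel sets $C_W$ such that $|y_W|$ is minimal among the walls on $C_W$. On $C_W$ substitute $g=we^{\epsilon uK}$, so that $dg=\epsilon\,dw\,du$. For generic $w$ and fixed $u$, this point lies in $C_W$ once $\epsilon$ is small. By (15), the transformed integrand of $\int_{C_W}R_\epsilon\phi$ is $O((1+u^2)^{-1})$. Dominated convergence and (17) now give
$$\lim_{\epsilon\to0}\int_CR_\epsilon\,\phi\,dg=-\langle\mathcal A_C(\Theta),\phi\rangle .$$
Consequently
$$\lim_{\epsilon\to0}\int_{\epsilon^2}^1\langle r(\cdot,t),\phi\rangle\frac{dt}t=\int_CR_1\phi\,dg+\langle\mathcal A_C(\Theta),\phi\rangle .$$

By (8), $\langle r(\cdot,t),\phi\rangle$ is bounded in $t$. So $\int_0^1t^{s-1}\langle r,\phi\rangle\,dt$ converges for $\operatorname{Re}s>0$. By Abel's theorem it tends to the above limit as $s\downarrow0$. It is meromorphic by Lemma 2, and hence regular at $0$. Now apply (12) and $1/\Gamma(s)=s+O(s^2)$. ∎

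## 5. Proof of Theorem A

First let $g$ have finite order, and put $L=\langle g\rangle$. For a finite $L$-CW pair with an equivariant local system, choose invariant inner products on the coefficients of the cells. These give a *Milnor metric* on the determinant of cohomology. We use two known results.

**(I) The Bismut–Zhang theorem** [BZ2, §1 and Thm. 0.2]. A smooth equivariant triangulation of an $L$-manifold $P$ yields, after subdivision, an invariant Morse–Smale gradient field. Its Thom–Smale complex is the simplicial cochain complex, and its Hessians are positive in the directions normal to $P^g$. For this field the comparison formula reads
$$\log\frac{\|\cdot\|^2_{RS}}{\|\cdot\|^2_{\rm Mil}}(g)=-\mathrm{MQ}(g)-\mathcal N(P)(g).$$
The Mathai–Quillen term $\mathrm{MQ}(g)$ is an integral over $P^g$. It depends only on the restriction of the data to $P^g$, and it vanishes for unitary $F$.

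**(II) Restriction of simple structures** ([L1, §7], [Bu1, Prop. 2.1 and Lemma 4.1]). There are a filtered finite $L$-CW complex $X'$ and a filtered $L$-homotopy equivalence $X'\to X$ with two properties.

* The successive pairs of $X'$ represent the simple structures on $\coprod_{n_e=p}P_e\times(D^p,S^{p-1})$ given by smooth $L$-triangulations.
* The composite $X'\to M$ is a simple $L$-homotopy equivalence to a smooth $L$-triangulation of $M$. Thus, up to homotopy, it is a composite of elementary equivariant expansions and collapses.

Write $\ell_{RS}$ and $\ell_{\rm Mil}$ for $\log\|\cdot\|^2(g)$. Apply (I) to $P$ and to $P^g$, and subtract. The Mathai–Quillen terms cancel, and on $\det H(P,P^g)$ we obtain
$$\ell_{RS}(P)-\ell_{RS}(P^g)=\ell_{\rm Mil}(P,P^g)-\mathcal N(P)(g).\tag{18}$$

For any finite $L$-CW complex $X''$, the quantity $\ell_{\rm Mil}(X'',X''^g)$ is independent of the inner products. Indeed, two choices differ by a positive operator $A$ that is block diagonal with respect to the cells. The resulting change is $\operatorname{tr}_s(g\log A)$. This vanishes because $g$ moves every cell outside $X''^g$.

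The same quantity is invariant under elementary expansions. An expansion inside the fixed set does not change the relative cochain complex. Any other expansion extends it by a two-term complex, whose differential is an isometry for suitable inner products.

Milnor metrics are multiplicative in filtered complexes, compatibly with the spectral sequence [LST, §4]. So (II) gives
$$\ell_{\rm Mil}(M,M^g)=\sum_e(-1)^e\ell_{\rm Mil}(P_e,P_e^g).\tag{19}$$

Put $\Theta=M-\sum_e(-1)^eP_e$. By the definitions of $c$ and $\kappa$,
$$\ell_{RS}(\Theta)=c(g)-\rho(\Theta)(g),\qquad\ell_{RS}(\Theta^g)=-\kappa(g).$$
Combining these with (18) and (19) gives
$$\rho(\Theta)(g)=c(g)+\kappa(g)+\mathcal N(\Theta)(g),\tag{20}$$
which is the asserted formula.

If $F$ is unitary, use its parallel metric on all cells. The Milnor metric of the fixed set is then itself invariant under expansions, and it is multiplicative. By (I) it equals the Ray–Singer metric. Hence $\kappa(g)=0$.

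Next let $C\subset T$ be any toral coset, and form $\Sigma$ from $M$ and the $P_e$. On $C\setminus\Sigma$ the fixed sets are constant, equal to $M^T$ and $P_e^T$. Over these sets, $F$ splits orthogonally into finitely many $T$-isotypic flat bundles. So on $C\setminus\Sigma$ the function $\kappa$ agrees with a finite linear combination of characters of $T$.

The functions $c$ and $\mathcal N(\Theta)$ are continuous on $C\setminus\Sigma$ by their definitions, and $\rho(\Theta)$ is continuous there by §3. Elements of finite order are dense in $C$. Thus (20) holds on all of $C\setminus\Sigma$, and so does the vanishing of $\kappa$ for unitary $F$.

Finally, for arbitrary $g\in G$, take $T=\overline{\langle g\rangle}$ and $C=gT^0$. Then $g$ lies in no proper closed subgroup of $T$, so $g\notin\Sigma$. ∎

## 6. Proofs of Theorem B and Corollary C

### Circles

Let $C\subset T$ be a toral coset, and let $\alpha$ be a character that is nontrivial on $T^0$. Let $S^1_\alpha$ be the circle of length one, on which $T$ acts through $\alpha$. For trivial coefficients,
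$$\zeta(s,g)=-\sum_{k\ne0}|2\pi k|^{-2s}\alpha(g)^k .$$
If $\alpha(g)=e^{2\pi iy}$ with $0<y<1$, Hurwitz's formula expresses this through the Hurwitz zeta function $\zeta_H$:
$$\zeta(s,g)=-\frac{\Gamma(1-2s)\sin\pi s}{\pi}\big(\zeta_H(1-2s,y)+\zeta_H(1-2s,1-y)\big)=1+s\,\Psi(\alpha(g))+O(s^2).$$
So $\rho(S^1_\alpha)=\Psi\circ\alpha$ off $\ker\alpha$.

As a distribution on $C$, the series is entire in $s$. Its derivative at $0$ is
$$\mathcal T_C(S^1_\alpha)=\sum_{k\ne0}\log\big((2\pi k)^2\big)\,\alpha^k .$$

The set $C\cap\ker\alpha$ consists of $d=d(\alpha)$ walls. For each of them $|K|=d$, so $Z_W(s)=d^{-2s-1}$. On $C$ we have $\sum_{k\in\mathbb Z}\alpha^k=d^{-1}\sum_Wdw$. It follows that $\mathcal A_C(S^1_\alpha)=-(\log d^2)\sum_k\alpha^k$, and hence
$$(\mathcal T_C-\mathcal A_C)(S^1_\alpha)=\Psi_\alpha.\tag{21}$$
Taking constant coefficients in a $T$-module multiplies all these quantities by its character.

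### Proof of Theorem B

Let $\Theta=M-\sum_e(-1)^eP_e$, and fix a toral coset $C\subset T$. For a $T$-manifold $P$, form the combination
$$\mathcal S(P)=\frac14\sum_{Y\subset P^T}\chi(Y)\sum_{\alpha|_{T^0}\ne1}(S^1_\alpha,F_Y),$$
with $\alpha$ as in (3). Let $\mathcal N^0(P)$ be the sum of those terms in (3) for which $\alpha|_{T^0}=1$. It is a smooth function on $C$.

Off $\Sigma$ we have $\mathcal N(P)=\mathcal N^0(P)+\rho(\mathcal S(P))$. Theorem A therefore gives
$$\rho\big(\Theta-\mathcal S(\Theta)\big)=c+\kappa+\mathcal N^0(\Theta)\qquad\text{on }C\setminus\Sigma .$$
The right side is bounded, so Proposition 4 applies to $\Theta-\mathcal S(\Theta)$.

The zeta functions of the circles are entire as distributions. So the zeta function of $\Theta$, paired with any test function on $C$, is regular at $0$. By Proposition 4 and (21), its derivative is
$$c+\kappa+\mathcal N^0(\Theta)+\mathcal A_C(\Theta)+(\mathcal T_C-\mathcal A_C)(\mathcal S(\Theta))=c+\kappa+\mathcal L_C(\Theta).$$

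For $\operatorname{Re}s$ large, $\zeta(\Theta;s,\cdot)$ is a continuous class function. By Weyl's formula,
$$\int_G\zeta(\Theta;s,g)\phi(g)\,dg=\sum_i\int_{C_i}\zeta(\Theta;s,g)\,J_i(g)\phi^\natural(g)\,dg .$$
This function is therefore meromorphic and regular at $0$, with derivative $\langle c+\kappa+\mathcal L(\Theta),\phi\rangle$.

On the homogeneous space $P_e$, the operator $\int_G\phi(g)\,g\,dg$ is smoothing and depends continuously on $\phi$. So $\zeta(P_e;s,\cdot)$ is entire as a distribution on $G$. Adding these terms back proves both assertions for $M$. The formula for $\rho_\pi$ is the case $\phi=\overline{\chi_\pi}$. ∎

### Proof of Corollary C

Here $\kappa=0$ and $c$ is constant, so neither contributes to the coefficient of $\lambda$. The function $Z_W$ is independent of $w$. The integral $\int_W\bar\lambda\,dw$ vanishes unless $W$ is a coset of $S$. Hence
$$\langle\mathcal A_T(M),\bar\lambda\rangle=Z'_\lambda(0).$$
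The coefficient of $\lambda$ in $\Psi_\alpha$ is $2\log(2\pi d(\lambda))$ if $\lambda\in\alpha^{\mathbb Z}$, and zero otherwise.

Consider an orbit $P_e=T/H_e$ of dimension $p$. Its $\lambda$-isotypic complex is zero unless $H_e\subset\ker\lambda$. In that case it is $\Lambda\mathbb C^p$ with a scalar Laplacian.

* If $p\ne1$, then $\rho_\lambda(P_e)=0$, because $\sum_q(-1)^qq\binom pq=0$. Also $\mathcal L(P_e)=0$.
* If $p=1$ and $H_e\subset\ker\lambda$, then $\rho_\lambda(P_e)=2\log(2\pi d(\lambda)/|K|)$ and $Z_\lambda(P_e;s)=|K|^{-2s}$.
* If $p=1$ and $H_e\not\subset\ker\lambda$, both quantities vanish.

So the coefficient of $\lambda$ in $(\mathcal T-\mathcal L)(P_e)$ is $2\log(2\pi d(\lambda))$ if $S\subset H_e\subset\ker\lambda$, and zero otherwise.

Let $X^{>H}$ denote the set of points whose isotropy group strictly contains $H$. The signed number of cells with isotropy group $H$ is $\chi(X^H/T)-\chi(X^{>H}/T)$. This is a $T$-homotopy invariant, so it equals $\chi_c(\{x\in M:T_x=H\}/T)$. Theorem B now gives the formula for $\rho_\lambda(M)$.

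The identity $Z_\lambda(0)=e_\lambda$ follows from the first assertion of Proposition 4, applied to $\Theta-\mathcal S(\Theta)$. If $S$ is not the identity component of an isotropy group, then $Z_\lambda\equiv0$, and so $\rho_\lambda(M)=0$. ∎

## 7. Example: Berger spheres

Let $S^1$ act on $S^3$ by the Hopf action, with trivial coefficients. Start from the unit round metric and multiply the length of the fibres by $\eta>0$. Only the wall $W=\{1\}$ contributes, and
$$\operatorname{vol}=2\pi^2\eta,\qquad|K|=2\pi\eta,\qquad\omega_0=\operatorname{scal}=8-2\eta^2,\qquad\omega_1=\eta^2|K|^2 .$$
Formula (2) gives $Z(s)=(2\pi\eta)^{-2s}(2+\eta^2s)$. Thus $Z(0)=2=\chi(S^2)$, and for every weight $k\ne0$,
$$\rho_k=4\log\frac{|k|}{\eta}+\eta^2 .$$
These complexes are acyclic and the dimension is odd, yet their torsion depends on the metric.

Now rescale the metrics to have constant volume. The function $\rho$ is then independent of $\eta$, by Theorem A. But $\rho_k$ equals $\eta^2-\frac83\log\eta$ plus a term independent of $\eta$. So the function $\rho$ does not determine the isotypic torsions.

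For $\eta=1$ the result can be checked directly. Let $V_m$ be the irreducible representation of $SU(2)$ of dimension $m$. For $m\ge2$, the eigenvalue $m^2-1$ on functions has eigenspace $V_m\otimes V_m$. The eigenvalue $m^2$ on coexact $1$-forms has eigenspace $(V_{m-1}\otimes V_{m+1})\oplus(V_{m+1}\otimes V_{m-1})$. Extracting weight $k$ in the first factor gives
$$\zeta_k(s)=-2|k|^{-2s}+\sum_{m=|k|+1,\,|k|+3,\dots}m\big((m-1)^{-s}-(m+1)^{-s}\big)^2 .$$
The sum equals $4s^2\sum m^{-2s-1}+O(s^2)=s+O(s^2)$. Hence $\rho_k=4\log|k|+1$, in agreement with Corollary C.
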